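\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{exm}[df]{Example}
\theoremstyle{plain}
\newtheorem{pro}[df]{Proposition}
\newtheorem{lem}[df]{Lemma}
\newtheorem{theo}[df]{Theorem}
\newtheorem{cor}[df]{Corollary}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newcommand{\f}{\varphi}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\pp}{{\perp\perp}}

\begin{document}

\begin{center}
{\Large\bf Spectral order isomorphisms and unital $C^*$-algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\textbf{Abstract:}
We determine all spectral order isomorphisms between the self-adjoint parts, the positive parts, and the sets of effects of two arbitrary unital $C^*$-algebras. Each of them factors uniquely into a center-valued function calculus and a map induced by an isomorphism of annihilator lattices. For algebras of real rank zero, the second factor comes from an order isomorphism between the sets of projections. The function calculus is always scalar precisely when the center is trivial. In particular, the canonical form known for $AW^*$-factors of Type~I holds for $AW^*$-factors of all types. We also describe the isomorphisms that preserve orthogonality in both directions.}

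\section{Introduction}

Olson \cite{Ol71} turned the self-adjoint part of a von Neumann algebra into a conditionally complete lattice by comparing operators through their spectral families. His \emph{spectral order} can be expressed without projections:
\begin{equation}\label{order}
x\preceq y\quad\text{if and only if}\quad (x-t)^+(y-t)^-=0\ \text{ for all }t\in\rr.
\end{equation}
It is therefore defined in every unital $C^*$-algebra $\A$, although in general it is no longer a lattice order. Throughout the paper, $I$ is one of the intervals $[0,1]$, $[0,\infty)$, $\rr$, and $\A_I$ is the set of self-adjoint elements with spectrum in $I$. Thus $\A_I$ is the set of effects, the positive part $\A_+$, or the self-adjoint part $\A_{sa}$. A \emph{spectral order isomorphism} $\f:\A_I\to\B_I$ is a bijection preserving $\preceq$ in both directions.

The study of these maps for Hilbert space operators is due to Moln\'ar and \v Semrl \cite{MS07} and Moln\'ar and Nagy \cite{MN16}. Bohata \cite{Bo19} proved that, for $AW^*$-factors of Type~I, they all have the canonical form
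\begin{equation}\label{form}
\f(x)=\Theta_\tau(f(x)).
\end{equation}
Here $f$ is an increasing bijection of $I$, and $\Theta_\tau$ applies an isomorphism $\tau$ of projection lattices to spectral families. He later reduced direct sums of $AW^*$-factors to their summands, which settles the atomic case \cite{Bo22}. For effects in general $AW^*$-algebras, Hamhalter and Turilova \cite{HT17} obtained (\ref{form}) under the additional hypothesis that scalar multiples of projections are preserved. To our knowledge, no unconditional description was available for factors of Type~II or~III, or for noncommutative algebras with diffuse center.

Our main result, Theorem~\ref{main}, describes the spectral order isomorphisms between \emph{arbitrary unital $C^*$-algebras}. They are exactly the maps (\ref{form}), where now $f$ is a center-valued function, called a central scale, and $\tau$ is an isomorphism of annihilator lattices preserving a natural strong inclusion. Both $f$ and $\tau$ are unique. If the center is trivial, then $f$ is an ordinary increasing bijection. If the algebras have real rank zero, then $\tau$ amounts to an order isomorphism between the sets of projections. Hence the theorem of \cite{Bo19} holds for all $AW^*$-factors, and also for algebras such as the Calkin, Cuntz, and UHF algebras. We list the central scales explicitly for all $AW^*$-algebras and all separable unital $C^*$-algebras.

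The idea of first recognizing the center from the order is taken from \cite{Bo19}. The remaining arguments there use atomic projections, whereas our algebras may have no nontrivial projections at all. In their place we use the annihilator lattice studied in \cite{AB15,Ar10,Bi13}, with a relation modelled on de Vries' proximity of regular open sets \cite{dV62}. For abelian algebras the problem goes back to Kaplansky \cite{Ka47}; see also \cite{CS08,LS82}. Pointwise representations on dense sets and the special role of first countability are familiar from that setting.

The last section concerns \emph{spectral order orthoisomorphisms}, that is, spectral order isomorphisms for which $xy=0$ is equivalent to $\f(x)\f(y)=0$. For $AW^*$-algebras without a Type~I$_2$ summand, these were described when multiples of the unit are preserved \cite{Bo19,HT16}, and for factors and their direct sums \cite{Bo19,Bo22,HT17}. We show that neither assumption is needed once central scales are allowed.

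\section{Preliminaries}

In what follows, $\A$ and $\B$ are nonzero unital $C^*$-algebras, $\Z(\A)$ is the center of $\A$, and $P(\A)$ is its set of projections. Scalars are identified with multiples of the unit.

We write $[x>t]$, $[x\geq t]$, etc.\ for the spectral projections of a self-adjoint Hilbert space operator $x$. Then
\begin{equation}\label{spectral}
(x-s)^+(y-t)^-=0\quad\Longleftrightarrow\quad [x>s]\leq[y\geq t].
\end{equation}
Since $[y>t]=\bigvee_{r>t}[y>r]=\bigvee_{r>t}[y\geq r]$, condition (\ref{order}) says that $[x>t]\leq[y>t]$ for all $t$ in any faithful representation. So $\preceq$ is Olson's order. In particular, $x\preceq y$ implies $x\leq y$, and the converse holds if $x$ and $y$ commute \cite{Ol71}.

Let $\widehat\A$ be the space of equivalence classes of irreducible representations of $\A$. The sets $\{\pi:\pi(b)\neq0\}$, where $b$ is an effect, form a base of its topology, and $\widehat\A$ is a Baire space \cite[3.4.13]{Di77}. A closed set is thus nowhere dense if and only if no nonzero effect vanishes outside it. If $G\subseteq\widehat\A$ is dense, then $\bigoplus_{\pi\in G}\pi$ is faithful, so that norms, equalities, and the relations $\leq$ and $\preceq$ can be tested on $G$. For central $z$, the operator $\pi(z)$ is a scalar depending continuously on $\pi$.

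For $S\subseteq\A_+$ put $S^\perp=\{b\in\A_+: ab=0\text{ for all }a\in S\}$, and abbreviate $\{a\}^\perp$ to $a^\perp$. The sets $S^\perp$ are norm closed. Ordered by inclusion, they form a complete lattice $L(\A)$, the \emph{annihilator lattice}, in which infima are intersections and $\perp$ is an order-reversing involution. Every $R\in L(\A)$ satisfies
\begin{equation}\label{dense}
R=\bigvee_{b\in R}b^{\pp}=\bigwedge_{b\in R^\perp}b^\perp,
\end{equation}
where it suffices to let $b$ run over effects. For $R,S\in L(\A)$ we write $R\ll S$ if there is an effect $e\in S$ with $1-e\in R^\perp$. This implies $R\subseteq S$, because $ac=aec=0$ for $a\in R$ and $c\in S^\perp$. An \emph{annihilator isomorphism} is a bijection $\tau:L(\A)\to L(\B)$ preserving $\subseteq$ and $\ll$ in both directions.

The \emph{spectral family} of $x\in\A_{sa}$ is
\[
E^x_t=((x-t)^+)^\perp,\qquad t\in\rr.
\]
In a faithful representation, $E^x_t=\{a\in\A_+:[x>t]a=0\}$. Consequently,
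\begin{equation}\label{sandwich}
E^x_s\subseteq((x-t)^-)^{\pp}\subseteq E^x_t\qquad(s<t),
\end{equation}
and $x\preceq y$ if and only if $E^y_t\subseteq E^x_t$ for all $t$.

We identify $p\in P(\A)$ with $(1-p)^\perp=(p\A p)_+$. The projections are then exactly the elements of $L(\A)$ satisfying $R\ll R$. Indeed, an effect $e$ witnessing this relation satisfies $e(1-e)=0$ and $R=(1-e)^\perp$. In an $AW^*$-algebra, every right annihilator is by definition generated by a projection. In that case $L(\A)=P(\A)$, the relation $\ll$ is $\leq$, and $(E^x_t)$ is the usual spectral family.

The following spectral theorem is proved by an argument in the style of Urysohn's lemma.

\begin{pro}\label{families}
A family $(R_t)_{t\in\rr}$ in $L(\A)$ is the spectral family of a (necessarily unique) element of $\A_{sa}$ if and only if
\begin{enumerate}
\item $R_s\ll R_t$ whenever $s<t$;
\item $R_s=\bigwedge_{t>s}R_t$ for every $s$;
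\item $R_{-t}=\{0\}$ and $R_t=\A_+$ for all sufficiently large $t$.
\end{enumerate}
\end{pro}
\begin{proof}
A spectral family $(E^x_t)$ clearly satisfies (ii) and (iii). Condition (i) is witnessed by $h(x)$, where $h:\rr\to[0,1]$ is continuous, equals $1$ on $(-\infty,s]$, and vanishes on $[t,\infty)$.

Conversely, assume (i)--(iii). After an affine change of the parameter, $R_t=\{0\}$ for $t<0$ and $R_t=\A_+$ for $t\geq1$. Fix $n\geq1$. For every integer $k$ choose an effect $e_k$ witnessing $R_{(k-1)/n}\ll R_{k/n}$, with $e_k=0$ for $k\leq0$ and $e_k=1$ for $k>n$. Then $e_ke_j=e_j$ for $j<k$, so the $e_k$ generate an abelian $C^*$-algebra $\mathcal C$. Put
\[
x_n=\frac1n\sum_{k=1}^n(1-e_k).
\]
Let $(k-1)/n<t\leq k/n$ and let $\chi$ be a character of $\mathcal C$. If $\chi(e_{k+1})=1$, then $\chi(e_j)=1$ for all $j>k$, whence $\chi(x_n)\leq k/n<t+1/n$. If $\chi(e_{k-1})=0$, then $\chi(e_j)=0$ for all $j<k$, whence $\chi(x_n)\geq(k-1)/n\geq t-1/n$. Therefore $(x_n-\frac1n-t)^+$ and $(x_n+\frac1n-t)^-$ lie in the closed ideals of $\mathcal C$ generated by $1-e_{k+1}\in R_t^\perp$ and by $e_{k-1}\in R_t$, respectively. It follows that
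\[
(x_n-\tfrac1n-t)^+\in R_t^\perp,\qquad (x_n+\tfrac1n-t)^-\in R_t\qquad(t\in\rr).
\]
By (\ref{order}), $x_n-\frac1n\preceq x_m+\frac1m$ for all $m,n$. Hence $\|x_n-x_m\|\leq\frac1n+\frac1m$. The limit $x$ satisfies $(x-t)^+\in R_t^\perp$ and $(x-t)^-\in R_t$ for all $t$. Together with (\ref{sandwich}), this gives $R_s\subseteq E^x_s\subseteq R_t$ for $s<t$. By (ii), $E^x_s=R_s$.
\end{proof}

We can now construct the two kinds of maps from which all spectral order isomorphisms will be composed.

\begin{exm}\label{theta}
Let $\tau:L(\A)\to L(\B)$ be an annihilator isomorphism. By Proposition~\ref{families}, the formula
\[
E^{\Theta_\tau(x)}_t=\tau(E^x_t),\qquad t\in\rr,
\]
defines a spectral order isomorphism $\Theta_\tau:\A_{sa}\to\B_{sa}$ with inverse $\Theta_{\tau^{-1}}$. It fixes all scalars, and so it maps $\A_I$ onto $\B_I$.
\end{exm}

Call $z\in\Z(\A)_+$ \emph{weakly invertible} if $z^\perp=\{0\}$ and every $y\in\A$ with $0\leq y\leq z$ equals $zb$ for some effect $b$. The first condition means that the open set $\{\pi:\pi(z)>0\}$ is dense. Invertible elements of $\Z(\A)_+$ are weakly invertible.

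\begin{df}\label{scale}
A map $f:I\to\Z(\A)_I$ is a \emph{central scale} if there is a map $g:I\to\Z(\A)_I$ such that
\begin{enumerate}
\item[(S1)] $f(t)-f(s)$ and $g(t)-g(s)$ are positive and weakly invertible whenever $s<t$;
\item[(S2)] $(f(s)-t)(g(t)-s)\leq0$ for all $s,t\in I$.
\end{enumerate}
\end{df}

Every increasing bijection $f$ of $I$ is a central scale, with $g=f^{-1}$. For any map $f:I\to\Z(\A)_I$ we write $f_\pi(t)=\pi(f(t))$ and
\[
G_f=\{\pi\in\widehat\A: f_\pi\text{ is an increasing bijection of }I\}.
\]

\begin{pro}\label{calculus}
Let $f$ and $g$ be as in Definition~\ref{scale}.
\begin{enumerate}
\item $G_f=G_g$ is dense, and $g_\pi=f_\pi^{-1}$ for $\pi\in G_f$. In particular, $f$ and $g$ determine each other.
\item For each $x\in\A_I$ there is a unique $f(x)\in\A_I$ such that $\pi(f(x))=f_\pi(\pi(x))$ for all $\pi\in G_f$.
\item The map $x\mapsto f(x)$ is a spectral order automorphism of $\A_I$ with inverse $x\mapsto g(x)$.
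\end{enumerate}
\end{pro}
\begin{proof}
(i) Suppose that $f_\pi$ is strictly increasing, and let $t=f_\pi(r)$. By (S2), $g_\pi(t)\geq s$ for all $s<r$ in $I$, and $g_\pi(t)\leq s$ for all $s>r$ in $I$. Thus $g_\pi(f_\pi(r))=r$. By symmetry, both $G_f$ and $G_g$ equal the set of those $\pi$ for which $f_\pi$ and $g_\pi$ are strictly increasing. These functions are always nondecreasing, so strictness can be tested on rational pairs. By (S1) and the Baire property, the set is dense.

(ii) Uniqueness follows from (i). Choose $\al,\beta\in I$ with $\al\leq x\leq\beta$, and $s<t$ in $I$ with $s\leq f(\al)$ and $f(\beta)\leq t$. Then $g(s)\leq x\leq g(t)$. Given $n$, put $\delta=(t-s)/n$, $t_k=s+k\delta$, and
\[
y_k=(x-g(t_{k-1}))^+-(x-g(t_k))^+,\qquad k=1,\dots,n.
\]
Since $0\leq y_k\leq g(t_k)-g(t_{k-1})$, there are effects $b_k$ with $y_k=(g(t_k)-g(t_{k-1}))b_k$. Let $x_n=s+\delta\sum_k b_k\in\A_I$. For $\pi\in G_f$ we have $\pi(x_n)=h(\pi(x))$, where $h$ is the piecewise affine function with nodes $h(g_\pi(t_k))=t_k$. As $f_\pi$ is increasing and takes the same values at the nodes, $\|\pi(x_n)-f_\pi(\pi(x))\|\leq(t-s)/n$. This bound is independent of $\pi$. Hence $(x_n)$ converges in norm, and its limit has the required property.

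(iii) The two maps are mutually inverse by (i) and (ii). They preserve $\preceq$ because $[f_\pi(\pi(x))>f_\pi(t)]=[\pi(x)>t]$ for $t\in I$ and $\pi\in G_f$.
\end{proof}

Extending the terminology of \cite{Bo19}, we call a spectral order isomorphism \emph{canonical} if it has the form $\Theta_\tau(f(x))$ for an annihilator isomorphism $\tau$ and an ordinary increasing bijection $f$ of $I$.

\section{Spectral order on $C^*$-algebras}

For $x\in\A_{sa}$ and $z\in\Z(\A)_{sa}$ put
\[
x\vee z=z+(x-z)^+,\qquad x\wedge z=z-(x-z)^-.
\]
An irreducible representation $\pi$ sends these elements to the functions $\max\{\cdot,\pi(z)\}$ and $\min\{\cdot,\pi(z)\}$ of $\pi(x)$. Comparing spectral projections, we see that they are the supremum and the infimum of $\{x,z\}$ in the spectral order. They belong to $\A_I$ if $x$ and $z$ do.

In \cite[Proposition~3.8]{Bo19}, the center of an $AW^*$-algebra is recognized by a distributive law. Since $\A_I$ need not be a lattice, we use instead a version of the cancellation law for neutral elements of lattices.

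\begin{pro}\label{center}
For $z\in\A_I$, the following statements are equivalent:
\begin{enumerate}
\item $z$ is central.
\item If $x,y\in\A_I$ and the sets $\{x,z\}$, $\{y,z\}$ have the same upper bounds and the same lower bounds in $(\A_I,\preceq)$, then $x=y$.
\end{enumerate}
\end{pro}
\begin{proof}
If $z$ is central, then (ii) follows from $x=(x\vee z)+(x\wedge z)-z$.

Suppose that $z$ is not central. Then $\pi(z)$ is not a scalar for some $\pi\in\widehat\A$. Choose $s<t$ strictly between the extreme points of the spectrum of $\pi(z)$. Both $\pi((z-t)^+)$ and $\pi((z-s)^-)$ are nonzero. By irreducibility, there is $a\in\A$ with
\[
v=(z-t)^+a(z-s)^-\neq0.
\]
Put $h=v+v^*$. Rescaling $a$, we may assume that $\|h\|\leq t-s$. Then $x=s+h^+$ and $y=s+h^-$ lie between $s$ and $t$, and hence in $\A_I$.

Represent $\A$ faithfully. Let $r\in[s,t)$ and $q=[z>r]$. We have $qv=v$ and $vq=0$. Thus $qh=v\neq0$, so $x-y=h\neq0$. Moreover, the symmetry $u=2q-1$ satisfies $uhu=-h$, and therefore $u[x>r]u=[y>r]$. Every projection comparable with $q$ commutes with $u$. Conjugation by $u$ now gives
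\[
[x>r]\vee[z>r]=[y>r]\vee[z>r],\qquad [x>r]\wedge[z>r]=[y>r]\wedge[z>r].
\]
These equalities also hold for $r\notin[s,t)$, where $[x>r]=[y>r]$. Hence $\{x,z\}$ and $\{y,z\}$ have the same upper and lower bounds, and (ii) fails.
\end{proof}

The next lemma recovers $L(\A)$ and $\ll$ from the spectral order and a chain of central elements.

\begin{lem}\label{recover}
Let $g:I\to\Z(\A)_I$ be a map for which $G_g$ is dense, and let $s<t$ be in $I$. For $x,y\in\A_I$ put
\[
U_s(x)=((x-g(s))^+)^\perp,\qquad V_t(y)=((y-g(t))^-)^{\pp}.
\]
\begin{enumerate}
\item Every element of $L(\A)$ is an infimum of elements $U_s(x)$ and a supremum of elements $V_t(y)$.
\item $V_t(y)\subseteq U_s(x)$ if and only if, for all $r\in(s,t)$ and $w\in\A_I$,
\begin{equation}\label{test}
w\wedge g(r)\preceq x\quad\Longrightarrow\quad w\wedge g(t)\preceq y\vee g(s).
\end{equation}
\item Suppose that $g(t)-g(s)$ is invertible. Then $R\ll S$ if and only if there is $x\in\A_I$ with $R\subseteq U_s(x)$ and $V_t(x)\subseteq S$.
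\end{enumerate}
\end{lem}
\begin{proof}
Put $z=g(t)-g(s)$. As $\pi(z)>0$ on $G_g$, we have $(zb)^\perp=b^\perp$ for all $b\in\A_+$. For an effect $e$, the element $x=g(t)-ze\in\A_I$ therefore satisfies
\begin{equation}\label{UV}
U_s(x)=(1-e)^\perp,\qquad V_t(x)=e^{\pp}.
\end{equation}
In view of (\ref{dense}), this proves (i). Conversely, given any $x\in\A_I$, let $z$ be invertible and put $e=\big(z^{-1}(x-g(t))^-\big)\wedge1$. Then $1-e=\big(z^{-1}(x-g(s))^+\big)\wedge1$, so (\ref{UV}) holds again. Since $e$ witnesses $R\ll S$ exactly when $R\subseteq(1-e)^\perp$ and $e^{\pp}\subseteq S$, we obtain (iii).

It remains to prove (ii). For $\pi\in G_g$ write $s',r',t'$ for the values of $g_\pi$ at $s,r,t$. By (\ref{spectral}), the inclusion $V_t(y)\subseteq U_s(x)$ means that
\begin{equation}\label{incl}
[\pi(x)>s']\leq[\pi(y)\geq t']\qquad(\pi\in G_g).
\end{equation}
The conclusion of (\ref{test}) means that
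\begin{equation}\label{concl}
[\pi(w)>\la]\leq[\pi(y)>\la]\qquad(\pi\in G_g,\ s'\leq\la<t').
\end{equation}
Assume (\ref{incl}), and let $w\wedge g(r)\preceq x$. Since $s'<r'$, for $\la\in[s',t')$ we get
\[
[\pi(w)>\la]\leq[\pi(w)>s']=[\pi(w\wedge g(r))>s']\leq[\pi(x)>s']\leq[\pi(y)>\la],
\]
which is (\ref{concl}).

Now assume (\ref{test}). Fix $r\in(s,t)$ and put
\[
w_n=\big(x+n(x-g(r))^+\big)\wedge g(t).
\]
Then $w_n\in\A_I$, because $x\wedge g(t)\leq w_n\leq g(t)$, and $w_n\wedge g(r)=x\wedge g(r)\preceq x$. Thus $w_n$ satisfies (\ref{concl}). For $\pi\in G_g$ and $\la\in(r',t')$ this reads
\[
\Big[\pi(x)>r'+\frac{\la-r'}{n+1}\Big]\leq[\pi(y)>\la].
\]
Letting $n\to\infty$ and then $\la\uparrow t'$, we obtain $[\pi(x)>r']\leq[\pi(y)\geq t']$. Finally, let $r\downarrow s$. Since $g_\pi$ is continuous, $r'\downarrow s'$, and (\ref{incl}) follows.
\end{proof}

Recall that $\A$ has \emph{real rank zero} if the invertible self-adjoint elements are dense in $\A_{sa}$ \cite{BP91}. The first assertion below is a form of Brown's interpolation theorem \cite{Br91}. We include a short proof.

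\begin{pro}\label{rrzero}
Let $\A$ and $\B$ have real rank zero.
\begin{enumerate}
\item $R\ll S$ in $L(\A)$ if and only if $R\subseteq p\subseteq S$ for some $p\in P(\A)$.
\item Restriction is a bijection from the annihilator isomorphisms $L(\A)\to L(\B)$ onto the order isomorphisms $P(\A)\to P(\B)$.
\end{enumerate}
\end{pro}
\begin{proof}
(i) Such a projection $p$ witnesses $R\ll S$. Conversely, let $e$ witness $R\ll S$. Consider the continuous functions $k(\la)=(1-|2\la-1|)^+$ and $h=(1-k^2)\chi_{(1/2,\infty)}$. Choose self-adjoint $e_n\to e$ with $e_n-\frac12$ invertible, and let $q_n=[e_n>\frac12]\in\A$. Since $q_n=k(e_n)q_nk(e_n)+h(e_n)$, for large $n$ the element
\[
b=k(e)q_nk(e)+h(e)
\]
satisfies $\|b-q_n\|<\frac12$. Hence $p=[b>\frac12]$ belongs to $\A$. If $a\in R$, then $ea=a$, so $ba=a$ and $pa=a$. If $c\in S^\perp$, then $ec=0$, so $bc=0$ and $pc=0$. Thus $R\subseteq p\subseteq S$.

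(ii) For $b\in\A_+$ and $t>0$, there is a projection between $b^\perp=E^b_0$ and $E^b_t$. By right continuity and (\ref{dense}), every element of $L(\A)$ is an infimum of projections. Applying $\perp$, we see that it is also a supremum of projections. So $L(\A)$ is the Dedekind--MacNeille completion of $P(\A)$ \cite[Chapter~7]{DP02}, and likewise for $\B$. Every order isomorphism $P(\A)\to P(\B)$ therefore extends uniquely to an order isomorphism $L(\A)\to L(\B)$, which preserves $\ll$ in both directions by (i). Conversely, an annihilator isomorphism preserves the condition $R\ll R$, and so maps $P(\A)$ onto $P(\B)$.
\end{proof}

\section{Spectral order isomorphisms}

By Proposition~\ref{center}, a spectral order isomorphism $\f:\A_I\to\B_I$ maps $\Z(\A)_I$ onto $\Z(\B)_I$. It also preserves suprema and infima with central elements. We first examine the preimages of scalars.

\begin{lem}\label{generic}
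Let $\f:\A_I\to\B_I$ be a spectral order isomorphism and let $g(t)=\f^{-1}(t)$ for $t\in I$. Then $G_g$ is dense in $\widehat\A$.
\end{lem}
\begin{proof}
Each $g_\pi:I\to I$ is nondecreasing, and a strictly increasing function $I\to I$ with dense range is a bijection. By the Baire property, it suffices to show that, for rational $s<t$ and $\al<\beta$ in $I$, the closed sets
\[
C=\{\pi:g_\pi(s)=g_\pi(t)\},\qquad D=\{\pi:g_\pi(I)\cap(\al,\beta)=\emptyset\}
\]
are nowhere dense.

Let $b$ be an effect vanishing outside $C$. Choose $\la<\mu$ in $I$ with $\la\leq g(s)\leq g(t)\leq\mu$, and define elements of $\A_I$ by
\[
x=g(s)+(\mu-g(s))b,\qquad y=g(t)-(g(t)-\la)b.
\]
For each $\pi$, either $\pi(b)=0$ or $g_\pi(s)=g_\pi(t)$. Hence $(g(t)-g(s))b=0$, $x\wedge g(t)=g(s)$, and $y\vee g(s)=g(t)$. Applying $\f$ gives $\f(x)\wedge t=s$ and $\f(y)\vee s=t$. Since $s<t$, this forces $\f(x)=s$ and $\f(y)=t$, that is, $x=g(s)$ and $y=g(t)$. Therefore
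\[
(\mu-\la)b=(\mu-g(s))b+(g(t)-\la)b-(g(t)-g(s))b=0,
\]
and $C$ is nowhere dense.

Next, suppose that a nonzero effect $b$ vanishes outside $D$. Put $\nu=(\al+\beta)/2$, $x=\nu+(\beta-\nu)b$, and $c=\f(\nu)$. Then $c$ is central, $c\leq\f(x)$, and $c\neq\f(x)$. So there are $\rho\in\widehat\B$ and $r\in I$ with $\rho(c)<r$ and $\rho((\f(x)-r)^+)\neq0$. Define
\[
w=r+\big((c-r)^-\wedge1\big)(\f(x)-r)^+.
\]
Then $\rho(w)\neq r$. Computing in the abelian algebra generated by $1$, $c$, and $\f(x)$, we find that $r\preceq w\preceq\f(x)\vee r$ and $w\wedge c\preceq r$. Hence $w\in\B_I$, and $v=\f^{-1}(w)$ satisfies
\[
v\preceq x\vee g(r),\qquad v\wedge\nu\preceq g(r).
\]
Let $\pi\in\widehat\A$. If $g_\pi(r)<\nu$, the second relation yields $\pi(v)\leq g_\pi(r)$. If $g_\pi(r)\geq\nu$, then $\pi(x)\leq g_\pi(r)$: either $\pi(b)=0$ and $\pi(x)=\nu$, or $\pi\in D$ and $g_\pi(r)\geq\beta$. In this case the first relation yields $\pi(v)\leq g_\pi(r)$. Thus $v\preceq g(r)$, so $w\preceq r$ and $w=r$, a contradiction.
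\end{proof}

We now prove the main result. The construction of $\tau$ in its first step is the standard passage from a relation to its concept lattice \cite[Chapter~3]{DP02}.

\begin{theo}\label{main}
Let $\A$ and $\B$ be unital $C^*$-algebras and let $I$ be $[0,1]$, $[0,\infty)$, or $\rr$. A map $\f:\A_I\to\B_I$ is a spectral order isomorphism if and only if there are a central scale $f:I\to\Z(\A)_I$ and an annihilator isomorphism $\tau:L(\A)\to L(\B)$ such that
\[
\f(x)=\Theta_\tau(f(x))\qquad\text{for all }x\in\A_I.
\]
The pair $(f,\tau)$ is uniquely determined by $\f$.
\end{theo}
\begin{proof}
Sufficiency follows from Example~\ref{theta} and Proposition~\ref{calculus}. If $\f$ has the stated form and $g$ is associated with $f$ as in Definition~\ref{scale}, then $g(t)=\f^{-1}(t)$, since $\Theta_\tau$ fixes scalars. So $\f$ determines $f$, and hence $\Theta_\tau$ on effects. As $\tau(b^\perp)=\Theta_\tau(b)^\perp$ for every effect $b$, it determines $\tau$ by (\ref{dense}).

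Now let $\f$ be any spectral order isomorphism, and put $g(t)=\f^{-1}(t)$. By Lemma~\ref{generic}, we may apply Lemma~\ref{recover} to $g$. We keep its notation $U_s(x)$, $V_t(y)$. We also apply that lemma to the map $t\mapsto t$ in $\B$, writing
\[
U'_s(x)=E^{\f(x)}_s,\qquad V'_t(y)=((\f(y)-t)^-)^{\pp}\qquad(x,y\in\A_I).
\]

\emph{Step 1: construction of $\tau$.} Fix $s<t$ in $I$. The map $\f$ transforms (\ref{test}) into the corresponding condition in $\B$. Thus
\begin{equation}\label{polarity}
V_t(y)\subseteq U_s(x)\quad\Longleftrightarrow\quad V'_t(y)\subseteq U'_s(x).
\end{equation}
Define order-preserving maps $\tau:L(\A)\to L(\B)$ and $\sigma:L(\B)\to L(\A)$ by
\[
\tau(R)=\bigvee\{V'_t(y):V_t(y)\subseteq R\},\qquad
\sigma(S)=\bigvee\{V_t(y):V'_t(y)\subseteq S\}.
\]
By (\ref{polarity}) and the statement on suprema in Lemma~\ref{recover}(i),
\[
\tau(R)\subseteq U'_s(x)\Leftrightarrow R\subseteq U_s(x),\qquad
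\sigma(S)\subseteq U_s(x)\Leftrightarrow S\subseteq U'_s(x).
\]
By the statement on infima, an annihilator is determined by the elements $U_s(x)$, respectively $U'_s(x)$, that contain it. Hence $\sigma=\tau^{-1}$, the map $\tau$ is an order isomorphism, and
\begin{equation}\label{tau}
\tau(U_s(x))=U'_s(x),\qquad\tau(V_t(y))=V'_t(y).
\end{equation}
Denote this map temporarily by $\tau_{s,t}$. By Lemma~\ref{recover}(i), either identity in (\ref{tau}) determines it. The first shows that $\tau_{s,t}$ does not depend on $t>s$, and the second that it does not depend on $s<t$. Any two such maps $\tau_{s,t}$ and $\tau_{s_1,t_1}$ therefore coincide with $\tau_{\min\{s,s_1\},\max\{t,t_1\}}$. So a single $\tau$ satisfies (\ref{tau}) for all $s<t$ in $I$.

Choose $s<t$ in $I$ with $s\leq\f(0)$ and $\f(1)\leq t$. Then $g(s)\leq0$ and $g(t)\geq1$, so $g(t)-g(s)$ is invertible. By (\ref{tau}) and Lemma~\ref{recover}(iii), applied in both algebras, $\tau$ is an annihilator isomorphism.

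\emph{Step 2: the remaining factor.} Consider the spectral order automorphism $\Gamma=\Theta_\tau^{-1}\circ\f$ of $\A_I$. By (\ref{tau}), $E^{\Gamma(x)}_t=U_t(x)$ for every interior point $t$ of $I$. This annihilator contains both $(\Gamma(x)-t)^-$ and $(x-g(t))^-$, whence
\[
(\Gamma(x)-t)^+(x-g(t))^-=0=(x-g(t))^+(\Gamma(x)-t)^-.
\]
Let $\pi\in G_g$, $u=\pi(\Gamma(x))$, and $v=g_\pi^{-1}(\pi(x))$. The operators $(v-t)^\pm$ have the same range projections as $(\pi(x)-g_\pi(t))^\pm$. Consequently,
\[
(u-t)^+(v-t)^-=0=(v-t)^+(u-t)^-.
\]
For all other real $t$ these equalities are trivial, since the spectra of $u$ and $v$ lie in $I$. Thus $u\preceq v\preceq u$, and we have proved that
\begin{equation}\label{fibre}
\pi(\Gamma(x))=g_\pi^{-1}(\pi(x))\qquad(x\in\A_I,\ \pi\in G_g).
\end{equation}
Put $f(t)=\Gamma(t)\in\Z(\A)_I$. Then $f_\pi=g_\pi^{-1}$ on the dense set $G_g$, which implies (S2).

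\emph{Step 3: condition {\rm(S1)}.} Let $s<t$ and $z=g(t)-g(s)$. Since $\pi(z)>0$ on $G_g$, we have $z^\perp=\{0\}$. Given $0\leq y\leq z$, consider the effects $b_n=y(z\vee\frac1n)^{-1}$ and put
\[
x_n=\Gamma^{-1}(s+(t-s)b_n).
\]
Then $g(s)\leq x_n\leq g(t)$. Let $m\geq n$ and $\pi\in G_g$. If $\pi(z)\geq1/n$, then $\pi(b_m)=\pi(b_n)$, and so $\pi(x_m)=\pi(x_n)$ by (\ref{fibre}). Otherwise $\|\pi(x_m-x_n)\|\leq\pi(z)<1/n$. Hence $(x_n)$ converges in norm to some $x\in\A_I$. For each $\pi\in G_g$ we have $\pi(x)=\pi(x_n)$ for all large $n$. By (\ref{fibre}), the element $b=(\Gamma(x)-s)/(t-s)$ satisfies $\pi(b)=\pi(y)/\pi(z)$ on $G_g$. Therefore $b$ is an effect and $y=zb$, so $z$ is weakly invertible. The same argument, with $(\Gamma^{-1},f)$ in place of $(\Gamma,g)$, applies to $f(t)-f(s)$.

Thus $f$ is a central scale, and (\ref{fibre}) says that $\Gamma(x)=f(x)$ for all $x\in\A_I$.
\end{proof}

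We next make the central scales explicit. Write $\Z(\A)=C(X)$ with $X$ compact Hausdorff. Let $D\subseteq X$. A family $(f_\omega)_{\omega\in D}$ of increasing bijections of $I$ will be called \emph{continuous} if $\omega\mapsto f_\omega(t)$ is continuous for each $t\in I$. The family of inverses is then continuous too, because $f_\omega^{-1}(t)>s$ is equivalent to $f_\omega(s)<t$, and similarly for the opposite inequality.

\begin{pro}\label{scales}
\begin{enumerate}
\item Every continuous family $(f_\omega)_{\omega\in X}$ defines a central scale by $f(t)(\omega)=f_\omega(t)$. If $X$ is first countable, in particular if $\A$ is separable, then there are no other central scales.
\item Let $\A$ be an $AW^*$-algebra. Let $(f_\omega)_{\omega\in D}$ be a continuous family on a dense set $D\subseteq X$ such that $\omega\mapsto f_\omega(t)$ and $\omega\mapsto f_\omega^{-1}(t)$ are bounded for each $t$. Then there is a unique central scale with $f(t)(\omega)=f_\omega(t)$ on $D$, and every central scale arises in this way.
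\end{enumerate}
\end{pro}
\begin{proof}
(i) Put $g(t)(\omega)=f_\omega^{-1}(t)$. The differences in (S1) are strictly positive on $X$, hence invertible, and (S2) holds pointwise.

Let $X$ be first countable. Suppose that a weakly invertible $z$ vanishes at $\omega\in X$. As $z^\perp=\{0\}$, the zero set of $z$ has empty interior. So there is a sequence $\omega_n\to\omega$ such that $z(\omega_n)$ decreases strictly to $0$. Choose a continuous $h:(0,\infty)\to[0,1]$ whose values at $z(\omega_n)$ are alternately $0$ and $1$. The function $y=z\cdot(h\circ z)$, extended by zero, is continuous and satisfies $0\leq y\leq z$. Thus $y=zb$ for an effect $b$. This effect is central, because $\pi(b)$ is a scalar whenever $\pi(z)>0$. But $b(\omega_n)$ diverges, a contradiction. Hence weakly invertible elements are invertible. For a central scale, the functions $t\mapsto f(t)(\omega)$ and $t\mapsto g(t)(\omega)$ are therefore strictly increasing for every $\omega$. They are mutually inverse by the argument in Proposition~\ref{calculus}(i).

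(ii) The center and the maximal abelian $*$-subalgebras of an $AW^*$-algebra have Stonean spectra \cite{Be72}. A bounded continuous real function on a dense subset of a Stonean space extends continuously to the whole space \cite[6M]{GJ60}. So $\omega\mapsto f_\omega(t)$ and $\omega\mapsto f_\omega^{-1}(t)$ extend uniquely to elements $f(t),g(t)\in\Z(\A)_I$, and (S2) holds by continuity.

For (S1), we show that any $z\in C(X)_+$ which is nonzero on $D$ is weakly invertible. Its right annihilator is $p\A$ for a projection $p$. This annihilator is invariant under unitary conjugation, so $p$ is central, and $pz=0$ gives $p=0$. Thus $z^\perp=\{0\}$. Given $0\leq y\leq z$, take a maximal abelian $*$-subalgebra $C(Y)$ containing $y$ and $z$. The function $y/z$ is defined on a dense open subset of $Y$ and has values in $[0,1]$. Its extension $b$ is an effect with $y=zb$.

Conversely, let $f$ be a central scale. The restrictions of the representations in $G_f$ to the center separate $C(X)$. They thus form a dense subset $D$ of $X$, on which $f$ gives a family of the required kind by Proposition~\ref{calculus}(i).
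\end{proof}

Weak invertibility cannot be replaced by invertibility in Theorem~\ref{main}. For $\A=\ell^\infty$ and $I=[0,1]$, the family $f_n(t)=t^n$, $n\geq1$, defines a central scale for which $f(\frac12)-f(0)$ is not invertible.

\begin{cor}\label{trivial}
If $\A$ has trivial center, then every spectral order isomorphism $\A_I\to\B_I$ is canonical. If the center is nontrivial, then $\A_I$ has a spectral order automorphism that is not canonical.
\end{cor}
\begin{proof}
A central scale with scalar values is an increasing bijection of $I$, so the first claim follows from Theorem~\ref{main}. If $c$ is a nonscalar central effect, then $f(t)=(1-c)t+ct^3$ is a central scale by Proposition~\ref{scales}(i). The corresponding automorphism sends $\frac12$ to a nonscalar element, which no canonical map does.
\end{proof}

For algebras of real rank zero, we also write $\Theta_\tau$ when $\tau$ is an order isomorphism between the sets of projections, meaning the map induced by its extension from Proposition~\ref{rrzero}. For $AW^*$-algebras no extension is needed, and $\Theta_\tau$ is the map used in \cite{Bo19}.

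\begin{cor}\label{projections}
Let $\A$ and $\B$ have real rank zero; for instance, let them be $AW^*$-algebras. The spectral order isomorphisms $\A_I\to\B_I$ are exactly the maps $\Theta_\tau(f(x))$, where $\tau:P(\A)\to P(\B)$ is an order isomorphism and $f$ is a central scale. If $\A$ has trivial center, then $f$ is an increasing bijection of $I$. In particular, all spectral order isomorphisms between $AW^*$-factors of arbitrary type are canonical.
\end{cor}
\begin{proof}
Combine Theorem~\ref{main}, Proposition~\ref{rrzero}, and Corollary~\ref{trivial}.
\end{proof}

For von Neumann algebras $\A,\B$ without finite Type~I direct summands, the parameter $\tau$ is known explicitly. By \cite[Theorem~1.4]{Mo22}, which builds on \cite{AK21,Mo20}, every lattice isomorphism $P(\A)\to P(\B)$ has the form $p\mapsto l(y\psi(p))$. Here $\psi:\A\to\B$ is a real-linear $*$-isomorphism, $y$ is an invertible element of the algebra of locally measurable operators affiliated with $\B$, and $l$ denotes the left support. By Corollary~\ref{projections}, every spectral order isomorphism between such algebras is thus given by
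\[
E^{\f(x)}_t=l\big(y\,\psi(E^{f(x)}_t)\big),\qquad t\in\rr,
\]
with $f$ as in Proposition~\ref{scales}(ii).

\section{Spectral order orthoisomorphisms}

Preservation of orthogonality imposes one condition on each factor in Theorem~\ref{main}. The condition on $f$ is automatic unless $I=\rr$.

\begin{theo}\label{ortho}
Let $\f(x)=\Theta_\tau(f(x))$ be as in Theorem~\ref{main}. Then $\f$ is a spectral order orthoisomorphism if and only if $f(0)=0$ and $\tau(R^\perp)=\tau(R)^\perp$ for all $R\in L(\A)$.
\end{theo}
\begin{proof}
If $\f$ preserves orthogonality, then $\f(0)^2=0$, and so $f(0)=0$. If $f(0)=0$, then $\pi(f(x))$ and $\pi(x)$ have the same kernel for all $\pi\in G_f$, so $x\mapsto f(x)$ preserves orthogonality in both directions. It thus suffices to treat $\Theta=\Theta_\tau$.

By (\ref{sandwich}) and the norm convergence $(x-t)^-\to x^-$ as $t\uparrow0$, we have $(x^-)^{\pp}=\bigvee_{t<0}E^x_t$. Also $(x^+)^\perp=E^x_0$. Hence
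\[
\tau((x^+)^\perp)=(\Theta(x)^+)^\perp,\qquad
\tau((x^-)^{\pp})=(\Theta(x)^-)^{\pp}.
\]
If $\tau$ commutes with $\perp$, it therefore maps $|x|^\perp=(x^+)^\perp\cap(x^-)^\perp$ to $|\Theta(x)|^\perp$. Since $xy=0$ is equivalent to $|y|^{\pp}\subseteq|x|^\perp$, the map $\Theta$ preserves orthogonality in both directions.

Conversely, assume that $\Theta$ does so on $\A_I$. For effects $a,b$ we then have
\[
b^{\pp}\subseteq a^\perp\quad\Longleftrightarrow\quad
\Theta(b)^{\pp}\subseteq\Theta(a)^\perp=\tau(a^\perp).
\]
By (\ref{dense}), $\tau(b^{\pp})=\Theta(b)^{\pp}$. Letting $b$ run over the effects in $R$ and using (\ref{dense}) again, we obtain
\[
\tau(R)^\perp=\Big(\bigvee_b\Theta(b)^{\pp}\Big)^\perp
=\bigwedge_b\tau(b^\perp)=\tau(R^\perp).\qedhere
\]
\end{proof}

Finally, we use Hamhalter's version of Dye's theorem \cite[Theorem~4.3]{Ha15}. It states that if $\A$ and $\B$ are $AW^*$-algebras and $\A$ has no Type~I$_2$ direct summand, then every bijection $P(\A)\to P(\B)$ preserving orthogonality in both directions extends uniquely to a Jordan $*$-isomorphism.

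\begin{cor}
Let $\A$ and $\B$ be $AW^*$-algebras, where $\A$ has no Type~I$_2$ direct summand. The spectral order orthoisomorphisms $\A_I\to\B_I$ are exactly the maps
\[
\f(x)=\psi(f(x)),
\]
where $\psi:\A\to\B$ is a Jordan $*$-isomorphism and $f$ is a central scale with $f(0)=0$. Both $\psi$ and $f$ are unique.
\end{cor}
\begin{proof}
A Jordan $*$-isomorphism $\psi$ preserves positive parts and, in both directions, order and orthogonality. Hence its restriction $\tau$ to $P(\A)$ is an order isomorphism commuting with orthocomplementation, and $E^{\psi(x)}_t=\tau(E^x_t)$. In other words, $\Theta_\tau=\psi$ on $\A_{sa}$. Conversely, an order isomorphism $P(\A)\to P(\B)$ commuting with orthocomplementation preserves orthogonality in both directions, so it is the restriction of a unique $\psi$. The assertion now follows from Theorems~\ref{main} and~\ref{ortho}.
\end{proof}

\end{document}
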